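\documentclass[prl,twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}

\begin{document}
\title{The Higgs Mass from a Quaternionic Superconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the superconnection approach to the electroweak sector can give the observed Higgs mass with no adjustable quartic coupling. We classify the real, complex and quaternionic matrix superconnections whose odd part, with a single invariant mass term, breaks the left-right gauge group to the Standard Model with one light doublet. In all of them the Higgs quartic coupling vanishes at the scale of emergence, where $\sin^2\theta_W$ equals $1/4$, $9/28$ or $1/3$. The first value is excluded. With no new physics below that scale, the other two give $M_H=123.0\pm1.4$~GeV and $M_H=124.3\pm1.5$~GeV, with errors due mainly to the top mass and $\alpha_s$. The last case is the quaternionic analog of $SU(2/1)$. We work it out at one loop and find that parity is broken spontaneously, with $M_{W_R}\sim10^{10}$~GeV.
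\end{abstract}

\maketitle

\section{Introduction and Overview}

The Higgs mass, $M_H=125.20\pm0.11$~GeV \cite{pdg}, is an input of the Standard Model (SM). A framework that unifies the Higgs field with the gauge fields should turn it into an output.

One such framework began with the $SU(2/1)$ model of Ne'eman and Fairlie \cite{NF}, which Ne'eman and Sternberg \cite{NS} recast in terms of Quillen's superconnections \cite{Quillen}. The gauge bosons fill the even blocks of a graded matrix, and the scalars fill the odd blocks. The square of the curvature then fixes both $\sin^2\theta_W$ and the Higgs quartic coupling $\lambda$. These relations are imposed at a scale $\Lambda$, where the structure is supposed to emerge from an underlying theory.

Aydemir, Minic and Takeuchi \cite{AMT} found that $SU(2/1)$ gives $\Lambda\simeq4$~TeV and $M_H\simeq170$~GeV. They proposed to pass to $SU(2/2)$, whose gauge group is the left-right (LR) group
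\begin{equation}
G=SU(2)_L\times SU(2)_R\times U(1)_X ,
\end{equation}
with $X=(B-L)/2$. The odd part of $SU(2/2)$ cannot break $G$ to the SM, so further scalars were added by hand. Two of their quartic couplings were then adjusted to fit $M_H$. In the later and more complete treatment of Ref.~\cite{AMST} these scalars remain outside the superconnection, and their couplings remain free. A related scalar lowers the Higgs mass in the Spectral SM \cite{CC}. In these models the measured mass is accommodated, but it is not derived.

In this Letter we require that \emph{all} scalars belong to the superconnection, and we show that the Higgs mass is then calculable. We allow graded matrices of any size over $\bR$, $\bC$ or the quaternions $\bH$. Only three sizes can reduce to the SM at low energy, and only two survive comparison with data. The quaternionic one consists of $(2/1)$ matrices, like the original model. It gives
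\begin{equation}\label{main}
\Lambda\simeq1.3\times10^{10}\GeV,\quad M_H=124.3\pm1.5\GeV .
\end{equation}
The complex one gives $123.0\pm1.4$~GeV, so the outcome depends little on this discrete choice. For the quaternionic model we also compute the one-loop thresholds, and we show that the parity breaking vacuum is the lowest one. The existence of a light Higgs then requires $G$ to break near $\Lambda$, which was an assumption in Ref.~\cite{AMT}.

Several ingredients are known from other settings. The gauge theory that we reach is the doublet LR model of Refs.~\cite{DW,BM}. Its Higgs is a pseudo-Goldstone boson, as in the LR twin Higgs model \cite{CGH}. The closest work is that of Hall and Harigaya \cite{HH1}, who showed that exact parity and a light Higgs imply $\lambda\simeq0$ at the parity breaking scale. They infer that scale from $M_H$, or correlate it with $SO(10)$ unification up to GUT-scale thresholds \cite{HH1,HH2}. The condition $\lambda=0$ also occurs in gauge-Higgs unification \cite{GOS}, and $\sin^2\theta_W=1/3$ in petite unification \cite{HBB}. What is new here is that one action yields both conditions, so that the two electroweak couplings alone locate the zero of $\lambda$, and that the possible outcomes can be listed completely.

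\section{The $(N/M)$ formalism and the Higgs quartic}

Let $\bK$ be $\bR$, $\bC$ or $\bH$, with real dimension $\nu=1$, $2$ or $4$. We write $\bK^{N/M}$ for the graded Hermitian space $V_+\oplus V_-$ with $V_+=\bK^N$ and $V_-=\bK^M$, and we may take $N\geq M\geq1$. Quaternions are represented by $2\times2$ complex matrices, and $\Tr$ is the ordinary matrix trace. The Lie algebra of $G$ acts faithfully by even, $\bK$-linear, anti-Hermitian matrices of zero supertrace. The supertrace condition is automatic unless $\bK=\bC$.

The superconnection is
\begin{gather}
\mathcal{J}=ig_0\mathcal{A}+\frac{g_0}{\sqrt2}\mathcal{T},\nonumber\\
\mathcal{A}=\begin{bmatrix}A_+&0\\0&A_-\end{bmatrix},\qquad
\mathcal{T}=\begin{bmatrix}0&T\\T^\dagger&0\end{bmatrix}.
\end{gather}
Here $\mathcal{A}$ is the gauge one-form of $G$, and the zero-form $T$ is an arbitrary $N\times M$ matrix over $\bK$. There are no other scalars. This extends Ref.~\cite{AMT} in two ways: $\bK$ need not be $\bC$, and $G$ need not exhaust the even unitary matrices.\footnote{Quillen's definition requires only a graded bundle with a connection and an odd endomorphism. The fields need not span a Lie superalgebra; see also Ref.~\cite{Roep}. No supergroup is gauged, and there are no ghosts.}

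The supercurvature $\mathcal{F}=d\mathcal{J}+\mathcal{J}\cdot\mathcal{J}$ has a two-form part $ig_0F$, a one-form part $g_0D\mathcal{T}/\sqrt2$ and a zero-form part $g_0^2\mathcal{T}^2/2$, where $DT=dT+ig_0(A_+T-TA_-)$. The Euclidean Lagrangian is the sum of their squared trace norms, divided by $g_0^2$. As in Ref.~\cite{AMT}, a mass term must be added. We take the one that is invariant under all even unitary matrices, $\Tr\,T^\dagger T$. In Minkowski signature, and up to a constant,
\begin{align}
\mathcal{L}&=-\tfrac12\Tr\,F_{\mu\nu}F^{\mu\nu}+\Tr\,(D_\mu T)^\dagger D^\mu T-V,\nonumber\\
V&=\tfrac12g_0^2\,\Tr\,(T^\dagger T-v_0^2)^2 .\label{L}
\end{align}
The canonical couplings of $SU(2)_L$ and of $Y=T_{3R}+X$ are $g^2=g_0^2/(2\Tr\,T_{3L}^2)$ and $g'^2=g_0^2/(2\Tr\,Y^2)$. With $Q=T_{3L}+Y$ this gives
\begin{equation}\label{s2}
\sin^2\theta_W=\Tr\,T_{3L}^2\,/\,\Tr\,Q^2 .
\end{equation}
For $SU(2/1)$ the same formulas return $\sin^2\theta_W=1/4$ and $\lambda=g^2/2$, so the normalization is that of Ref.~\cite{AMT}.

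We now demand that the low energy theory be the SM. That is, some minimum of $V$ must break $G$ to $SU(2)_L\times U(1)_Y$, and the uneaten massless scalars must form exactly one doublet with $Y=1/2$. We claim that \emph{the tree-level Higgs quartic is then $\lambda=0$, and the only possibilities are}
\begin{equation}\label{list}
\begin{array}{c|ccc}
\bK^{N/M}&\ \bR^{8/1}\ &\bC^{4/1}&\ \bH^{2/1}\\ \hline
\sin^2\theta_W&1/4&\ 1/4\text{ or }9/28\ &1/3
\end{array}
\end{equation}

The minima of $V$ are the matrices for which $T/v_0$ is an isometry. They form a Stiefel manifold of real dimension
\begin{equation}\label{dim}
\nu NM-M-\tfrac12\nu M(M-1).
\end{equation}
The second variation of $V$ there is proportional to $\Tr(T^\dagger\delta T+\delta T^\dagger T)^2$. The massless scalars are therefore exactly the tangent vectors of this manifold. Integrating out the massive scalars at tree level leaves us on the manifold, where $V=0$. This proves $\lambda=0$.

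By assumption the tangent space consists of the Higgs doublet and three Goldstone bosons. The latter are $SU(2)_L$ singlets with $Y=0,\pm1$. Hence the dimension (\ref{dim}) is $7$, which for $\bR$, $\bC$ and $\bH$ respectively means
\begin{gather}
M(2N-M-1)=14,\qquad M(2N-M)=7,\nonumber\\
M(4N-2M+1)=7 .
\end{gather}
The solutions with $N\geq M$ are $\bR^{8/1}$, $\bR^{5/2}$, $\bC^{4/1}$ and $\bH^{2/1}$.

The vacuum value of $T$ intertwines the unbroken group. As a representation of $SU(2)_L\times U(1)_Y$ we therefore have $V_+\cong V_-\oplus W$, where $W$ is the orthogonal complement of the image of $T$. This rules out $\bR^{5/2}$. There both $SU(2)$ factors act trivially on $V_-=\bR^2$, so faithfulness forces $V_+=(\mathbf{2},\mathbf{2})\oplus\mathbf{1}$. That space contains one $SU(2)_L$ singlet, while two are needed.

In the remaining cases $M=1$ and the vacuum manifold is the sphere $S^7$. Its tangent space is
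\begin{equation}
\mathrm{Im}\,\bK\ \oplus\ \mathrm{Hom}_{\bK}(V_-,W),
\end{equation}
where $\mathrm{Im}\,\bK$ stands for the anti-Hermitian maps of $V_-$.

For $\bK=\bR$, $V_-$ is trivial and $W$ is the tangent space itself. The nonzero charges are $Q=\pm1$, each occurring twice. Thus $\Tr\,Q^2=4$ and $\Tr\,T_{3L}^2=1$, and Eq.~(\ref{s2}) gives $1/4$.

For $\bK=\bC$, $\mathrm{Im}\,\bC$ is neutral, so $\mathrm{Hom}(V_-,W)$ holds the doublet and the charged singlet. Up to overall conjugation its charges are $(1,0,\eta)$ with $\eta=\pm1$. If $V_-$ has charge $q$, then
\begin{equation}
Q=\mathrm{diag}\,(q+1,\,q,\,q+\eta,\,q\ |\ q).
\end{equation}
Zero supertrace requires $3q=-1-\eta$. Hence $\Tr\,Q^2=2$ for $\eta=-1$, and $\Tr\,Q^2=14/9$ for $\eta=+1$. Since $\Tr\,T_{3L}^2=1/2$, we obtain $1/4$ and $9/28$.

For $\bK=\bH$, the three-dimensional space $\mathrm{Im}\,\bH$ cannot contain a doublet. It must consist of the Goldstone bosons, so $V_-$ is $SU(2)_L$ neutral and has $Y=\pm1/2$. Then $W=\bH$ is the $SU(2)_L$ doublet. The hypercharge vanishes on $W$, because no nonzero imaginary quaternion commutes with all the others. As $V_-$ occurs twice in $V_+\oplus V_-$, we have $\Tr\,Y^2=1$ and $\Tr\,T_{3L}^2=1/2$, which gives $1/3$. This proves (\ref{list}).

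Every entry is realized with one $SU(2)_L$ and one $SU(2)_R$ doublet of scalars. For $\bR$ and $\bC$ one takes $V_+=\mathbf{2}_L\oplus\mathbf{2}_R$ with the charges just found. We turn to the quaternionic case.

\section{The $\bH^{2/1}$ embedding}

Let $\chi_L$ and $\chi_R$ be doublets of $SU(2)_L$ and $SU(2)_R$ with $X=1/2$, and let $\widetilde\chi=i\tau^2\chi^*$. As in the Connes-Lott model \cite{CL}, we regard a doublet as the quaternion $\widehat\chi=[\widetilde\chi\ \chi]$, for which $\widehat\chi^\dagger\widehat\chi=|\chi|^2\,\mathbf{I}$. The superconnection is the $3\times3$ quaternionic matrix\footnote{One may also let $SU(2)_R$ act on $V_-$ and $X$ on $V_+$. The Higgs then lies in a real bidoublet. The tree-level boundary conditions are unchanged, but parity is lost.}
\begin{equation}\label{J}
\mathcal{J}=\frac{g}{2}\left[\begin{array}{cc|c}
iW_L^i\tau^i&0&\widehat\chi_L\\
0&iW_R^i\tau^i&\widehat\chi_R\\ \hline
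\widehat\chi_L^{\,\dagger}&\widehat\chi_R^{\,\dagger}&iB\tau^3
\end{array}\right].
\end{equation}
Here $B$ is the $U(1)_X$ gauge field, $g_0=g$, and $T$ is the column formed from $\widehat\chi_L/\sqrt2$ and $\widehat\chi_R/\sqrt2$. Parity exchanges the first two rows and columns. The second complex column of $DT$ gives
\begin{equation}
D\chi_{L,R}=\left(d+\tfrac{i}{2}gW_{L,R}^i\tau^i+\tfrac{i}{2}gB\right)\chi_{L,R}.
\end{equation}
Since $T^\dagger T=\frac12(|\chi_L|^2+|\chi_R|^2)\,\mathbf{I}$, Eq.~(\ref{L}) becomes
\begin{align}
\mathcal{L}={}&-\tfrac14\left(F_L^2+F_R^2+F_B^2\right)+|D\chi_L|^2+|D\chi_R|^2\nonumber\\
&-\tfrac14g^2\left(|\chi_L|^2+|\chi_R|^2-f^2\right)^2 ,\label{LH}
\end{align}
with $f^2=2v_0^2$. In this model the choice of mass term is no restriction. It is the only scalar operator of dimension two or three that $G$ and parity allow.

The three gauge couplings are equal, and the potential has an $O(8)$ symmetry. In the vacuum $|\chi_R|=f$, $\chi_L=0$, the heavy vectors and the radial scalar $\sigma$ have masses
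\begin{equation}
M_\sigma^2=M_{Z'}^2=2M_{W_R}^2=g^2f^2 .
\end{equation}
The light doublet is $\chi_L$. Its contact quartic, $g^2/4$, is cancelled exactly by $\sigma$ exchange. This is the same kind of threshold that lowers $M_H$ in Refs.~\cite{AMT,CC}, but its size is now fixed. The boundary conditions on the SM are
\begin{equation}\label{bc}
g^2(\Lambda)=2g'^2(\Lambda),\qquad\lambda(\Lambda)=0 .
\end{equation}
The three parameters $g$, $f$ and $\Lambda$ have to reproduce two gauge couplings, the Fermi scale and $M_H$. One prediction results.

\section{The observed Higgs boson mass from $\bH^{2/1}$}

We assume that the SM holds up to $\Lambda$, and in this section we put all heavy particles at $\Lambda$. For the SM running we use the $\overline{\mathrm{MS}}$ couplings published by Huang and Zhou \cite{HZ}, listed in Table~\ref{run}. They were obtained with at least two-loop weak-scale matching and three-loop renormalization group equations, from the inputs $M_t=172.4(7)$~GeV, $\alpha_s(M_Z)=0.1179(10)$ and $M_H=125.10(14)$~GeV. This last value serves only as a point about which to linearize.

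\begin{table}[t]
\caption{SM couplings from Tables 2, 5 and 6 of Ref.~\cite{HZ}. The quartic term is $\lambda|H|^4$, and $h_t$ is the top Yukawa coupling.}
\label{run}
\begin{ruledtabular}
\begin{tabular}{ccccr}
$\mu/\mathrm{GeV}$&$g'$&$g$&$h_t$&\multicolumn{1}{c}{$\lambda$}\\ \hline
$173$&0.358545&0.64765&0.9312&$0.12607(30)$\\
$10^5$&0.372179&0.61644&0.7115&$0.04993(239)$\\
$10^8$&0.388806&0.58690&0.5892&$0.01525(408)$\\
$10^{12}$&0.414821&0.55325&0.4891&$-0.00402(522)$
\end{tabular}
\end{ruledtabular}
\end{table}

The first condition in (\ref{bc}) fixes the scale, with negligible dependence on $M_H$. The combination $1/g'^2-2/g^2$ is linear in $\ln\mu$ up to small two-loop terms. It equals $0.8087$ at $10^8$~GeV and $-0.7228$ at $10^{12}$~GeV. Its zero lies at a fraction $s=0.528$ of this logarithmic interval, that is, at
\begin{equation}\label{mu0}
\mu_0=1.3\times10^{10}\GeV,\qquad g^2(\mu_0)=0.323 .
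\end{equation}

Next we need $\lambda(\mu_0)$ on the tabulated trajectory. The slope $\beta=d\lambda/d\ln\mu$ is given at one loop by
\begin{align}
16\pi^2\beta={}&24\lambda^2+(12h_t^2-9g^2-3g'^2)\lambda-6h_t^4\nonumber\\
&+\tfrac38\left(3g^4+2g^2g'^2+g'^4\right).\label{beta}
\end{align}
At the two ends of the interval it is $\beta_8=-3.34\times10^{-3}$ and $\beta_{12}=-1.17\times10^{-3}$. The cubic with the correct end values and slopes is
\begin{align}
\lambda(s)={}&\lambda_8+(3s^2-2s^3)(\lambda_{12}-\lambda_8)\nonumber\\
&+s(1-s)\left[(1-s)\beta_8-s\beta_{12}\right]\ln10^4 ,\label{herm}
\end{align}
and it gives\footnote{The same interpolation for $\ln h_t$, with slope $(\frac92h_t^2-8g_s^2-\frac94g^2-\frac{17}{12}g'^2)/16\pi^2$ and $g_s=0.7182$, $0.6017$ at the two ends \cite{HZ}, gives $h_t(\mu_0)=0.531$. Hence $\beta(\mu_0)=-1.96\times10^{-3}$. As a check one can integrate $\beta$ to $\mu_0$ from either end, taking $\ln|\beta|$ linear in $\ln\mu$. Both results agree with Eq.~(\ref{herm}) to within $10^{-4}$.}
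\begin{equation}\label{lam0}
\lambda(\mu_0)=0.0026\pm0.0048\quad\text{for}\ M_H=125.10\GeV .
\end{equation}
The error is interpolated quadratically from the last three rows of Table~\ref{run}. It is dominated by $M_t$ and $\alpha_s$.

It remains to change $M_H$ until $\lambda(\mu_0)$ vanishes. At the weak scale $\partial\lambda(M_t)/\partial M_H=0.00205\GeV^{-1}$, by Eq.~(63) of Ref.~\cite{Degrassi}. According to Eq.~(\ref{beta}), the running multiplies a small change of $\lambda$ by
\begin{equation}
\exp\int_{M_t}^{\mu_0}\frac{48\lambda+12h_t^2-9g^2-3g'^2}{16\pi^2}\,d\ln\mu .
\end{equation}
The numerator equals $12.3$, $4.6$, $1.3$ and $0.1$ at $173$, $10^5$, $10^8$~GeV and $\mu_0$. The trapezoidal rule gives a factor of $1.6$, so that
\begin{equation}\label{slope}
\partial\lambda(\mu_0)/\partial M_H\simeq0.0033\GeV^{-1}.
\end{equation}
Combining Eqs.~(\ref{lam0}) and (\ref{slope}), we find
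\begin{equation}\label{MH}
\frac{M_H}{\mathrm{GeV}}=125.10-\frac{0.0026\pm0.0048}{0.0033}=124.3\pm1.5 .
\end{equation}
An error of 10\% in the slope (\ref{slope}) would move the central value by less than $0.1$~GeV. The result lies $0.6\sigma$ from the measured mass.

The other entries of (\ref{list}) are treated in the same way. For $\sin^2\theta_W=9/28$ the relevant combination is $1/g'^2-19/(9g^2)$, with end values $0.4862$ and $-1.0858$. Its zero is at $s=0.309$, or $1.7\times10^9$~GeV. There $\lambda=0.0070\pm0.0046$, and the slope (\ref{slope}) is practically unchanged. Hence $M_H=123.0\pm1.4$~GeV, which is $1.6\sigma$ low and not excluded. The value $\sin^2\theta_W=1/4$ is reached at $3.7$~TeV. Since $\lambda$ decreases with energy and is still $0.050(2)$ at $100$~TeV, this case is excluded.

\section{Fermions and radiative corrections}

At tree level all points of $S^7$ are degenerate. The vacuum is selected by loops, and for these we need the fermions. We treat them as matter fields with free, parity symmetric Yukawa couplings, and we adopt the content of Refs.~\cite{DW,BM}. Each family has the usual LR doublets, together with vector-like singlets $U$, $D$ and $E$ of charges $2/3$, $-1/3$ and $-1$. This content is anomaly free. For the top quark,
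\begin{equation}
-\mathcal{L}_t=y\left(\bar q_L\widetilde\chi_LU_R+\bar q_R\widetilde\chi_RU_L\right)+M_U\bar U_LU_R+\mathrm{h.c.}
\end{equation}
The heavy partner has $M_T^2=M_U^2+y^2f^2$, and $h_t=y^2f/M_T\leq y$. We define
\begin{equation}
u=h_t^2/g^2\simeq0.872,\qquad k=M_T^2/M_{W_R}^2\geq2u .
\end{equation}
We take the other eight singlets to have masses of order $\Lambda$. Their Yukawa couplings are then small, and we neglect them.

Equation~(\ref{LH}) is imposed on the $\overline{\mathrm{MS}}$ couplings at $\mu=\Lambda$. Radiative breaking of an LR or twin parity has been studied in Ref.~\cite{rad}, and thresholds to $\lambda$ in this type of model in Ref.~\cite{HH2}. We derive the form needed for our boundary conditions.

On the sphere the only gauge invariant, parity even variable is
\begin{equation}
p=|\chi_L|^2|\chi_R|^2/f^4\in[0,\tfrac14].
\end{equation}
Scalar loops are constant on the sphere, by $O(8)$ symmetry. The radial displacement of the minimum matters only at two loops. The remaining masses come in three pairs. The charged vectors have squared masses $g^2|\chi_{L,R}|^2/2$. The squared mass matrix of the massive neutral vectors and the top mass matrix are
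\begin{equation}
\frac{g^2}{2}\begin{bmatrix}2|\chi_L|^2&|\chi_L||\chi_R|\\|\chi_L||\chi_R|&2|\chi_R|^2\end{bmatrix},\quad
\begin{bmatrix}0&y|\chi_L|\\y|\chi_R|&M_U\end{bmatrix}.
\end{equation}
Taking traces and determinants, we see that each pair has squared masses $M_i^2z_i$ and $M_i^2(1-z_i)$, where $M_i$ is constant and $z_i(1-z_i)=c_ip$. The data are
\begin{equation}
\begin{array}{c|ccccc}
i&M_i&c_i&n_i&C_i&w_i\\ \hline
W&M_{W_R}&1&6&5/6&3/2\\
Z&M_{Z'}&3/4&3&5/6&9/4\\
t&M_T&\ 2u/k\ &-12&\ 3/2\ &-6uk
\end{array}
\end{equation}
Here $n_i$ counts states, $C_i$ is the $\overline{\mathrm{MS}}$ constant, and $w_i=n_ic_iM_i^4/(gf)^4$. With $L_i=\ln(M_i^2/\Lambda^2)-C_i+\frac12$, the one-loop potential \cite{CW} is
\begin{equation}
V_1=\sum_i\frac{n_iM_i^4}{64\pi^2}\sum_{x=z_i,\,1-z_i}x^2\left(\ln x+L_i-\tfrac12\right).
\end{equation}
Differentiating, we obtain
\begin{equation}\label{dV}
\frac{dV_1}{dp}=-\frac{g^4f^4}{32\pi^2}\sum_iw_i\left[L_i+\varphi(c_ip)\right],
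\end{equation}
where, for $\xi=z(1-z)$,
\begin{align}
\varphi(\xi)&=\frac{(1-z)\ln(1-z)-z\ln z}{1-2z}\nonumber\\
&=\int_0^\infty\frac{\xi\,dx}{(x+1)(x^2+x+\xi)} .\label{phi}
\end{align}
The two forms agree by partial fractions.

For small $|\chi_L|$ we have $p\simeq|\chi_L|^2/f^2$, and $\varphi(0)=0$. The mass parameter of the light doublet is therefore
\begin{equation}
m^2=-\frac{g^4f^2}{32\pi^2}\sum_iw_iL_i .
\end{equation}
A Fermi scale far below $f$ requires $\sum_iw_iL_i=0$ to high accuracy. This is the usual tuning of the weak scale, and here it determines $f/\Lambda$. Using $L_Z=L_W+\ln2$ and $L_W=L_t+\frac23-\ln k$, we find
\begin{equation}\label{Lt}
L_t=\frac{10+9\ln2-15\ln k}{24uk-15}.
\end{equation}
For every $k\geq2u$ this lies between $-0.2$ and $0.4$, so that $M_T=\Lambda\,e^{(1+L_t)/2}$ is about $(1.5\text{--}2)\Lambda$. The LR symmetry thus breaks at the scale of emergence.

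This vacuum is also the lowest one. The integral in (\ref{phi}) shows that $\varphi(\xi)$ is positive and increasing, and that $\varphi(\xi)/\xi$ is decreasing. Since $c_t\leq1$ and $w_t=-12u^2/c_t$, for $p>0$ we have
\begin{equation}
-\sum_iw_i\,\varphi(c_ip)\geq\left(12u^2-\tfrac{15}{4}\right)\varphi(p)>0 .
\end{equation}
So at $m^2=0$ the potential $V_1$ increases strictly with $p$. Its global minima on $S^7$ are $\chi_L=0$ and the parity image $\chi_R=0$. A small negative $m^2$ then breaks $SU(2)_L$ as usual.

To find the threshold correction to $\lambda$, we insert $\varphi(\xi)\simeq-\xi(\ln\xi+1)$ in Eq.~(\ref{dV}) and integrate. At $m^2=0$ and small $|\chi_L|$, up to a constant,
\begin{equation}
V_1\simeq\sum_i\frac{n_im_i^4}{64\pi^2}\left(\ln\frac{m_i^2}{M_i^2}+\frac12\right),
\end{equation}
where $m_i^2=c_iM_i^2|\chi_L|^2/f^2$ are the squared masses of $W$, $Z$ and $t$. In the SM the same quantity is $\lambda(\Lambda)|\chi_L|^4+\sum_in_im_i^4[\ln(m_i^2/\Lambda^2)-C_i]/64\pi^2$. The logarithms of the light masses agree, and we are left with
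\begin{equation}\label{lamL}
\lambda(\Lambda)=\frac{g^4}{64\pi^2}\sum_iw_ic_i\,(1-L_i).
\end{equation}

The gauge condition is corrected as well. All heavy states are $SU(2)_L$ singlets, so only hypercharge has a threshold. The standard one-loop matching \cite{match} reads
\begin{equation}
\frac{8\pi^2}{g'^2(\Lambda)}=\frac{16\pi^2}{g^2(\Lambda)}-\frac13-\sum_jb_j\ln\frac{M_j}{\Lambda}.
\end{equation}
Here $b_j=-7$ for $W_R$ with its Goldstone boson, and $b_j=\frac43N_cY^2$ for a Dirac fermion with $N_c$ colors. In the SM, $8\pi^2(1/g'^2-2/g^2)=-\frac{79}{6}\ln(\mu/\mu_0)$ near $\mu_0$. Therefore
\begin{align}
\frac{79}{6}\ln\frac{\Lambda}{\mu_0}={}&\frac13-7\ln\frac{M_{W_R}}{\Lambda}+\frac{16}{9}\ln\frac{M_T}{\Lambda}\nonumber\\
&+\frac{80}{9}\ln\frac{M_F}{\Lambda},\label{LamL}
\end{align}
where $M_F$ is the geometric mean of the other eight singlet masses, weighted by $b_j$. The shift of the result (\ref{MH}) is
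\begin{equation}\label{shift}
\delta M_H=\frac{\lambda(\Lambda)-\beta(\mu_0)\ln(\Lambda/\mu_0)}{0.0033}\GeV .
\end{equation}

\begin{table}[t]
\caption{Equations (\ref{Lt}), (\ref{lamL}), (\ref{LamL}) and (\ref{shift}) evaluated for $M_F=\Lambda$. The first column corresponds to $M_U=0$. Each value of $M_H$ carries the error of Eq.~(\ref{MH}).}
\label{nlo}
\begin{ruledtabular}
\begin{tabular}{lccc}
$M_T/M_{W_R}$&1.32&2&4\\ \hline
$y$&0.53&0.65&0.92\\
$L_t$&$0.37$&$-0.07$&$-0.08$\\
$10^3\,\lambda(\Lambda)$&$-0.87$&$-0.86$&$-0.14$\\
$\ln(\Lambda/\mu_0)$&$-0.10$&$0.21$&$0.58$\\
$M_{W_R}/10^{10}\GeV$&1.8&1.3&0.9\\
$M_H/\mathrm{GeV}$&124.0&124.2&124.6
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{nlo} covers the range from the smallest allowed $y$ to $y\simeq0.9$. Over this range $M_H$ moves by about $0.3$~GeV to either side of Eq.~(\ref{MH}). The other singlets add $0.4\GeV\times\ln(M_F/\Lambda)$. The heavy fermion spectrum thus enters only at one loop. It would spoil the prediction if many of the singlets lay several decades away from $\Lambda$.

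\section*{Conclusion}

We have shown that the superconnection formalism does not need external scalars to account for the Higgs mass. If the odd part of the action (\ref{L}) reduces the LR model to the SM, the Higgs is a pseudo-Goldstone boson on $S^7$ and $\sin^2\theta_W$ takes one of three values. The two viable cases give central values of $M_H$ within 2\% of the measured one. For the quaternionic $(2/1)$ superconnection, $M_H=124.3\pm1.5$~GeV replaces both the $170$~GeV of $SU(2/1)$ and the two-parameter fit of $SU(2/2)$. The price is that the scale of emergence moves from $4$~TeV to about $10^{10}$~GeV, beyond the reach of colliders.

The construction shares some limitations with its predecessors. It explains neither the Yukawa couplings nor the smallness of the Fermi scale. The use of the ordinary trace is a postulate, since gauge invariance alone would allow other weights \cite{CEV}. The underlying theory is unknown, and its own matching corrections could be as large as those of Table~\ref{nlo}. Their effect can be read off from the formulas above. A change of 1\% in the ratio of the squared $U(1)_X$ and $SU(2)$ couplings moves $M_H$ by $0.1$~GeV. A small extra term $|\chi_L|^2|\chi_R|^2$ is linear in $p$, so it changes $f/\Lambda$ but leaves Eq.~(\ref{lamL}) intact.

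The model can be tested at low energy. With the Higgs mass known, it requires $\lambda$ to cross zero near $10^{10}$~GeV, where $g^2=2g'^2$. Better determinations of $M_t$ and $\alpha_s$ will sharpen this test, and they can separate the quaternionic model from the complex one.

\end{document}
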